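\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vn}{\mathbf{n}}

\title{Spectrum-Independent Prospects for the Minimal Supersymmetric Standard Model at a 100 TeV Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Higgsino-like neutralino can lie below the neutrino floor of dark matter direct detection. In the 30-parameter minimal supersymmetric standard model (MSSM-30), the case that a 100 TeV collider would probe such points rests on a posterior sample whose top-squarks can be produced. Higgsino loops in Drell--Yan production offer a test without top-squarks, but the existing projections take all other superpartners to be decoupled. We lift this restriction for the one-loop gauge boson self-energies by proving two bounds. First, at lepton-pair masses below $3.28|\mu|$ every spectrum gives a deficit at least as large as the Higgsino alone. Second, consider any quadratic test statistic whose single-multiplet sensitivities fall at least as $M^{-2p}$. Scalars of total gauge weight $C$, with arbitrary masses above $|\mu|$, then remove at most a fraction $\kappa(p)C$ of the expected significance. The constant is explicit and optimal, with $\kappa(1/2)<0.238$. If the published analysis obeys this fall-off, and the gauginos and light-flavour squarks are heavy, its $3.5\sigma$ for a 1.1 TeV Higgsino stays above $2.6\sigma$ for all such slepton and heavy Higgs masses. It stays above $2.0\sigma$ when the top- and bottom-squark masses are also arbitrary.
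\end{abstract}

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) has no candidate for the cold dark matter (CDM). Supersymmetry with conserved R-parity supplies one, and among the simplest options still open is a nearly pure Higgsino, whose thermal abundance is correct for a mass near $1.1\tev$. Its tree-level scattering on nuclei proceeds through mixing with the gauginos. For heavy gauginos the rate drops into the neutrino background~\cite{OHare,Martin}, and other experiments have to take over.

AbdusSalam, Barzani and Noormandipour~\cite{ABN} studied this problem in the MSSM-30, the 30-parameter version of the minimal supersymmetric standard model built in~\cite{ABQ}. They found that most points of a posterior sample hidden from direct detection lie inside the simplified-model top-squark reach of a $100\tev$ proton collider~\cite{Cohen}. That conclusion depends on the sample, and it does not extend to heavier top-squarks. The same holds for the more recent proposal to find Higgsinos in top-squark and wino decays~\cite{BMW}.

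Three strategies aim at the Higgsino itself; see~\cite{MS} for their present status. Disappearing tracks need a very small chargino--neutralino mass difference~\cite{Saito}. Monojet searches need the background at the percent level~\cite{HMW}. The third strategy uses the distortion of the Drell--Yan spectra by Higgsino loops~\cite{Alves,MST,CEM,DGP,ACEM}, which does not depend on the decay modes. The strongest projection of this kind known to us is that of Abe, Chigusa, Ema and Moroi~\cite{ACEM}. With $30\,\mathrm{ab}^{-1}$ and a five-parameter fit for systematic errors, they expect $3.5\sigma$ for the thermal Higgsino.

That projection is itself made in a simplified model, since all other new particles are assumed to be too heavy to matter. The MSSM has a wino, thirteen further scalar doublets and twenty-one scalar singlets, and they enter the same self-energies. The loop functions change sign above threshold. Moreover, the fit for systematic errors removes the smooth part of the signal and leaves oscillating residuals, which can cancel between multiplets. The question is therefore: how much of the Higgsino signal can the rest of the spectrum hide?

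In this article we answer it with inequalities that need no scan and no prior. We do not raise the mass reach for an isolated Higgsino. We show that a definite part of that reach holds simultaneously for whole regions of the MSSM-30, using one fixed test. The next section constructs the signal. Section~\ref{sec:bounds} proves the bounds, combines them with published sensitivities and compares with direct detection. The last section concludes.

\section{The MSSM-30 in Drell--Yan production}
\label{sec:model}

The MSSM-30 parameters are the gaugino masses $M_{1,2,3}$, the Higgs sector parameters $\mu$, $M_A$ and $\tan\beta$, their phases, and minimally flavour-violating sfermion masses and trilinear couplings~\cite{ABQ,ABN}. The third-generation sfermion masses are independent of those of the first two generations. We study the neutral current (NC) process $pp\to\ell^+\ell^-$ and the charged current (CC) process $pp\to\ell\nu$, with $\ell=e,\mu$, under the following conditions:
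\begin{itemize}
\item The Higgsino is the lightest superpartner. Every other new multiplet, including the second Higgs doublet, has a mass $M\ge|\mu|$.
\item We work at one loop and neglect electroweak symmetry breaking in the loops, as in~\cite{CEM,ACEM}.
\item We keep the gauge boson self-energies. For light quarks and leptons, each supersymmetric vertex or box diagram~\cite{Brensing,DH} contains both a gaugino and a first- or second-generation sfermion. These diagrams decouple if either group of particles is heavy.
\end{itemize}
Gauge interactions are flavour universal, so the self-energies depend only on the masses of the multiplets. Phases and mixing angles drop out. The bounds below therefore also apply to the general R-parity conserving MSSM under the same conditions.

\subsection{The signal construction}
\label{sec:signal}

Let $\hat s$ be the squared mass of the lepton pair. The one-loop functions for fermions and scalars are, up to normalisation, those of~\cite{CEM}:
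\begin{align}
F_f(z)&=-6\,\mathrm{Re}\int_0^1 dx\;x(1-x)\ln\left[1-4x(1-x)z-i0\right],\nonumber\\
F_s(z)&=-3\,\mathrm{Re}\int_0^1 dx\;(1-2x)^2\ln\left[1-4x(1-x)z-i0\right].
\label{loops}
\end{align}
A multiplet $j$ of mass $M_j$ multiplies $g^2$ by $1-(\alpha_2/6\pi)\,c_j^{(2)}F_j(\hat s/4M_j^2)$. It multiplies $g'^2$ by the same expression with $\alpha_Y=g'^2/4\pi$ and $c_j^{(Y)}$. The weights are given in Table~\ref{tab:weights}. As a check, each row sums to $25/4$ over the MSSM. Multiplied by $2/3$, this is the known difference $25/6$ between the MSSM and SM beta function coefficients.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|ccccc}
 & Higgsino & wino & $\tilde L$ or $H$ & $\tilde E$ & $\tilde Q$ & $\tilde U$ & $\tilde D$\\ \hline
$c^{(2)}$ & 1 & 2 & $1/4$ & 0 & $3/4$ & 0 & 0\\
$c^{(Y)}$ & 1 & 0 & $1/4$ & $1/2$ & $1/12$ & $2/3$ & $1/6$
\end{tabular}
\caption{Gauge weights relative to the Higgsino. Sfermion entries are per generation, and $H$ is the heavy Higgs doublet.}
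\label{tab:weights}
\end{table}

Define $k_2=\partial\ln\sigma/\partial\ln g^2$ and $k_Y=\partial\ln\sigma/\partial\ln g'^2$. The relative change of the cross section is
\be
\delta(\hat s)=-K\sum_j c_j\,F_j\!\left(\frac{\hat s}{4M_j^2}\right),\qquad c_j=(1-\eta)\,c_j^{(2)}+\eta\,c_j^{(Y)},
\label{delta}
\ee
where $K=(k_2\alpha_2+k_Y\alpha_Y)/6\pi$ and $\eta=k_Y\alpha_Y/6\pi K$. In the CC channel $k_2=2$ and $\eta=0$. In the NC channel the sums of squared helicity amplitudes are proportional to
\be
9g^4+6g^2g'^2+85g'^4\quad(u\bar u),\qquad 9g^4-6g^2g'^2+25g'^4\quad(d\bar d).
\ee
At TeV energies $g'^2/g^2\simeq1/3$. Then $k_2$ and $k_Y$ are positive for both flavours, with $\eta=0.258$ and $\eta=0.069$ respectively. Hence $K>0$, $c_j\ge0$ and $\eta<0.26$ for any parton distributions.

We need two properties of the loop functions. Expanding the logarithms in \eq{loops} gives, for $0\le z\le1$,
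\be
F_s=\sum_{n\ge1}\phi_nz^n,\qquad F_f=\sum_{n\ge1}(n+1)\phi_nz^n,\qquad
\phi_n=\frac{3\cdot4^n\,(n!)^2}{n\,(2n+3)\,(2n+1)!}.
\label{series}
\ee
It follows that
\be
F_f(z)=\frac{d}{dz}\left[zF_s(z)\right],\qquad F_s(z)=\int_0^\infty dv\;e^{-v}F_f(ze^{-v}).
\label{mixture}
\ee
The complex loop functions are analytic in the cut plane and continuous up to the cut, so \eq{mixture} holds for all $z>0$. We claim no novelty for this elementary relation. It says that a scalar acts as a positive mixture of heavier fermions.

Above threshold, with $b^2=1-1/z$, the fermion function is
\be
F_f=\frac83-b^2-b\,(3-b^2)\,\mathrm{artanh}\,b=\frac83-4b^2-\sum_{k\ge3}d_k\,b^{2k},
\qquad d_k=\frac{4(k-2)}{(2k-1)(2k-3)}.
\label{above}
\ee
By \eq{series} and \eq{above}, $F_f$ rises from zero to $8/3$ at $z=1$ and decreases afterwards. Since $F_f(2.7)=0.0042$, we have
\be
F_f(z)>0\qquad\text{for }0<z\le2.7 .
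\label{positive}
\ee

\section{The MSSM-30 as a target for future collider and CDM searches}
\label{sec:bounds}

From now on $z=\hat s/4|\mu|^2$, and a multiplet of mass $M$ is labelled by $u=\ln(M^2/|\mu|^2)\ge0$. We write $Z_H$ for the expected significance of the isolated Higgsino.

\subsection{MSSM-30 signals at $100\tev$: statistical errors}
\label{sec:stat}

\paragraph{Bound I.} \emph{For every spectrum, including a wino of any mass above $|\mu|$, and for any parton distributions,}
\be
\delta(\hat s)\le-KF_f(z)<0\qquad\text{for }\sqrt{\hat s}\le3.28\,|\mu| .
\label{pointwise}
\ee
\emph{Suppose further that the NC spectrum is finely binned with statistical errors only, that it starts at $z\le0.06$, and that $z^{5/2}K^2\,dN/dz$ does not increase, where $N$ is the number of events. Then one fixed test has expected significance at least $0.93\,Z_H$ for all these spectra.}

\medskip
The first statement follows from Section~\ref{sec:signal}. In the stated range $z\le2.7$. A heavier fermion contributes $F_f(ze^{-u})$, which is positive by \eq{positive}. A scalar contributes an average of such terms by \eq{mixture}. All weights $c_j$ are non-negative, and the Higgsino has weight one. This proves \eq{pointwise}.

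For the second statement put $W=K^2dN/dz$, so that $Z_H^2=\int WF_f^2\,dz$. Use as the test the Higgsino template restricted to $z\le2.7$. By \eq{pointwise}, its expected significance is at least $(\int_{z\le2.7}WF_f^2\,dz)^{1/2}$. It remains to bound the discarded part of the integral. We use three estimates:
\begin{itemize}
\item For $z\le1$, \eq{series} gives $F_f\ge\frac45z+\frac{12}{35}z^2$.
\item For $1\le z\le2$, the sum in \eq{above} is at most its value $0.0581$ at $z=2$. Hence $F_f\ge4/z-7/5>0$.
\item For $z\ge2.7$, the relations $d_k\le1/k$ and $\sum_{k\ge1}b^{2k}/k=\ln z$ give $F_f\ge\frac83-3b^2+\frac12b^4-\ln z\ge\frac16-\ln z$. Also $F_f<0.005$, so $|F_f|\le\ln z-\frac16$.
\end{itemize}
Elementary integration then yields
\be
\int_{0.06}^{2.7}z^{-5/2}F_f^2\,dz>1.37+1.32=2.69,\qquad\int_{2.7}^\infty z^{-5/2}F_f^2\,dz<0.41 .
\ee
The weight $z^{5/2}W$ is nowhere smaller in the first range than in the second. The retained fraction of $Z_H^2$ therefore exceeds $2.69/3.10>0.93^2$, which completes the proof.

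The slope condition means that the spectrum falls at least as $m_{\ell\ell}^{-4}$. This agrees with the event counts quoted in~\cite{CEM}, whose window starts at $0.5\tev$, or $z=0.052$ for $|\mu|=1.1\tev$. Without systematic errors that study finds $5\sigma$ at $|\mu|=1.2\tev$ from the NC channel alone. Bound~I turns this into at least $4.6\sigma$ for every spectrum that meets the conditions of Section~\ref{sec:model}.

\subsection{MSSM-30 signals at $100\tev$: systematic errors}
\label{sec:sys}

Pointwise dominance is of no use once smooth functions are fitted away. We now treat a general analysis of one channel, with any window, binning, smearing and correlated errors. We take $\eta$ to be constant across the window. This is exact in the CC channel and an approximation in the NC channel.

Let $\mathbf d$ be the vector of relative bin deviations from the SM. We assume Gaussian errors with covariance $\Sigma$, and free nuisance parameters that shift $\mathbf d$ along the columns of a matrix $B$. Constrained nuisance parameters are included in $\Sigma$. Profiling gives $\chi^2=\mathbf d^TQ\,\mathbf d$, where
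\be
Q=\Sigma^{-1}-\Sigma^{-1}B\,(B^T\Sigma^{-1}B)^{-1}B^T\Sigma^{-1}\ge0,\qquad Q\Sigma Q=Q,\qquad QB=0 .
\ee
The likelihoods of~\cite{CEM,ACEM} take this form when linearised in the sub-percent signal. We write $\langle\mathbf x,\mathbf y\rangle=\mathbf x^TQ\,\mathbf y$. After discarding null vectors this is a Euclidean inner product, with norm $\|\cdot\|$.

Let $\vf(u)$ and $\vs(u)$ be the bin deviations produced by $-KF_f(ze^{-u})$ and $-KF_s(ze^{-u})$. Their norms
\be
Z_f(u)=\|\vf(u)\|,\qquad Z_s(u)=\|\vs(u)\|,\qquad Z_f(0)=Z_H,
\ee
are the sensitivity curves that a single-multiplet study provides. The expected deviation of an MSSM-30 point is
\be
\bar{\mathbf d}=\vf(0)+\sum_{j\in\text{scalars}}c_j\,\vs(u_j)+c_{\tilde W}\,\vf(u_{\tilde W})+\mathbf R ,
\label{total}
\ee
where $c_{\tilde W}\le2$ and $\mathbf R$ collects whatever is not treated explicitly. We use the ordinary Higgsino test statistic $\langle\vf(0),\mathbf d\rangle/Z_H$. It has unit variance, and zero mean in the SM. Its mean for the point in \eq{total} is the expected significance
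\be
S=\langle\vf(0),\bar{\mathbf d}\rangle/Z_H .
\ee
The statistic does not refer to any mass other than $|\mu|$. A lower bound on $S$ thus applies to all spectra at once, with no trials factor for the other masses.

\paragraph{Bound II.} \emph{Suppose that for some $0<p<1$ and all $u\ge0$,}
\be
\text{(i)}\quad Z_f(u)\le Z_H\,e^{-pu},\qquad\qquad\text{(ii)}\quad e^{pu}Z_s(u)\ \text{does not increase}.
\label{falloff}
\ee
\emph{Then $\langle\vf(0),\vs(u)\rangle\ge-\kappa(p)Z_H^2$ for all $u\ge0$. Consequently, for arbitrary scalar masses above $|\mu|$,}
\be
\boxed{\;S\ \ge\ \left[1-\kappa(p)\,C\right]Z_H-2Z_f(u_{\tilde W})-\|\mathbf R\|,\qquad C=\sum_{j\in\text{scalars}}c_j .\;}
\label{main}
\ee
\emph{Here, with $r=p/(1+p)$,}
\begin{align}
\kappa(p)&=\frac1{1+p}\,\max_{T>0}\,e^{h(T)},\nonumber\\
h(T)&=\ln\frac{T}{\sqrt{(1+T^2)(1+r^2T^2)}}-rT\left(\frac\pi2+\arctan T-\arctan rT\right).
\label{kappa}
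\end{align}
\emph{No smaller constant is valid for all quadratic statistics that obey \eq{falloff}.}

\medskip
The idea is that a scalar degenerate with the Higgsino adds to its signal, and that the scalar signal can turn only at a limited rate as its mass grows. By the time it points against the Higgsino it has become small. Bounding an angle by a path length in this way is the geometric form of the Mandelstam--Tamm speed limit~\cite{MT,AA}. Here the role of the equation of motion is played by \eq{mixture}.

\paragraph{The turning rate.} Binning and smearing are linear operations, so \eq{mixture} gives
\be
\vf(u)=\vs(u)-\vs'(u).
\label{ode}
\ee
Wherever $Z_s>0$, write $\vs=Z_s\vn$ with $\|\vn\|=1$. Then $\vf=(Z_s-Z_s')\,\vn-Z_s\vn'$, and $\vn'$ is orthogonal to $\vn$. The angle $\theta$ between $\vf$ and $\vn$, and the speed of $\vn$, are therefore fixed by the two sensitivity curves:
\be
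\cos\theta=\frac{Z_s-Z_s'}{Z_f},\qquad\|\vn'\|=\frac{Z_f}{Z_s}\sin\theta .
\label{speed}
\ee
By the triangle inequality on the unit sphere, the angle between $\vf(0)$ and $\vn(u)$ is at most $\theta(0)$ plus the length of the path of $\vn$. Hence
\be
\langle\vf(0),\vs(u)\rangle\ \ge\ Z_H\,Z_s(u)\,\cos\min\left\{\pi,\ \theta(0)+\int_0^u\frac{Z_f}{Z_s}\sin\theta\;dv\right\}.
\label{general}
\ee
This inequality does not use \eq{falloff}. It holds for any analysis whose two curves are positive on $[0,u]$.

\paragraph{The constant.} Fix $u$ with $Z_s(u)>0$, since otherwise there is nothing to prove. Put $\lambda=1+p$ and $A(v)=\lambda e^{pv}Z_s(v)/Z_H$. Condition (ii) gives $A(v)\ge A(u)>0$ on $[0,u]$, and also $Z_s-Z_s'\ge\lambda Z_s$. In particular $Z_f>0$ there. Condition (i) and \eq{speed} then give
\be
\cos\theta(v)\ge\frac{\lambda Z_s(v)}{Z_f(v)}\ge A(v)\ge A(u),\qquad\frac{Z_f(v)}{Z_s(v)}\le\frac{\lambda}{A(v)}\le\frac\lambda{A(u)} .
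\ee
So $A(u)\le1$, and we may write $A(u)=\cos\vartheta$ with $0\le\vartheta<\pi/2$. Throughout $[0,u]$ we have $\theta\le\vartheta$ and $\|\vn'\|\le\lambda\tan\vartheta$. \eq{general} becomes
\be
\frac{\langle\vf(0),\vs(u)\rangle}{Z_H^2}\ \ge\ \frac{\cos\vartheta}{\lambda}\,e^{-pu}\cos\varphi,\qquad\varphi=\min\{\pi,\ \vartheta+\lambda u\tan\vartheta\}.
\label{spiral}
\ee
The right side is negative only if $\varphi>\pi/2$, which requires $\vartheta>0$. In that case set $T=\cot\vartheta$. Then $u\ge T(\varphi-\vartheta)/\lambda$, and the magnitude of the right side is at most
\be
\frac{\cos\vartheta}{\lambda}\,(-\cos\varphi)\,e^{-rT(\varphi-\vartheta)} .
\ee
On $\pi/2\le\varphi\le\pi$ this is largest at $\varphi=\pi-\arctan rT$, where it equals $e^{h(T)}/\lambda$. Maximising over $T$ proves the bound on $\langle\vf(0),\vs(u)\rangle$. Summing over the scalars in \eq{total}, and applying the Cauchy--Schwarz inequality to the last two terms, gives \eq{main}.

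\paragraph{Optimality.} Take $K$ constant and consider the idealised analysis that measures one complex moment,
\be
\|\delta\|=\left|\int_0^\infty\delta(z)\,z^{-\zeta-1}dz\right|,\qquad\zeta=p+i\lambda\tan\vartheta .
\ee
The integral converges for $0<p<1$. Its zeros in $\zeta$ for the Higgsino signal are isolated, and we avoid them. Signals are now complex numbers, with $\vf(u)=e^{-\zeta u}\vf(0)$ and $\vs(u)=\vf(u)/(1+\zeta)$. Both conditions in \eq{falloff} hold, and
\be
\frac{\langle\vf(0),\vs(u)\rangle}{Z_H^2}=\mathrm{Re}\,\frac{e^{-\zeta u}}{1+\zeta}=\frac{\cos\vartheta}{\lambda}\,e^{-pu}\cos(\vartheta+\lambda u\tan\vartheta).
\ee
The infimum over $\vartheta$ and $u$ is $-\kappa(p)$. Placing all scalars at the corresponding mass saturates the first term of \eq{main}. This completes the proof of Bound~II.

\paragraph{Numerical values.} Differentiating \eq{kappa} gives
\be
h'(T)=\frac{1-rT^2}{T(1+T^2)}-r\left(\frac\pi2+\arctan T-\arctan rT\right).
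\ee
This is negative for $T^2\ge1/r$. For $T^2<1/r$ the first term decreases and the bracket increases, so $h$ is concave there. At any $T_0$ in this range with $h'(T_0)<0$ we thus have $\max h\le h(T_0)+T_0|h'(T_0)|$. For $p=1/2$ we find $h(0.768)=-1.0331$ and $h'(0.768)=-0.0004$. For $p=3/4$ we find $h(0.68)=-1.1656$ and $h'(0.68)=-0.0013$. Therefore
\be
\kappa(1/2)<0.238,\qquad\kappa(3/4)<0.179 .
\label{values}
\ee

For comparison, \eq{mixture} and condition (i) imply $Z_s(u)\le Z_He^{-pu}/(1+p)$. The Cauchy--Schwarz inequality alone would give $1/(1+p)$ in place of $\kappa$, that is $0.667$ and $0.571$. The same estimate is already below the values in \eq{values} for $M\ge3|\mu|$. For these two exponents, condition (ii) is therefore needed only for $|\mu|\le M\le3|\mu|$.

\subsection{MSSM-30 reach from the published sensitivities}
\label{sec:reach}

The conditions in \eq{falloff} are properties of single-multiplet curves. They are natural because the event spectrum falls steeply, as the following criterion shows.

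Let $t$ be the logarithm of the measured squared mass, in a window $[t_a,t_b]$ with $w(t)$ events per unit $t$. Suppose the signal has the form $G(t-u)$, and that the free nuisance functions span a space $V$ invariant under shifts of $t$. The linearised fit function of~\cite{CEM,ACEM} spans $\{1,t,t^2,t^3,e^{t/2}\}$, which is such a space. For either spin, a change of variable gives
\be
Z^2(u)=\min_{y\in V}\int_{t_a-u}^{t_b-u}w(t+u)\,[G(t)-y(t)]^2\,dt .
\ee
The variation of the minimiser does not contribute to the derivative in $u$. With $\rho(t)$ the fit residual in the original window,
\be
\frac{dZ^2}{du}=w(t_a)\rho(t_a)^2-w(t_b)\rho(t_b)^2+\int_{t_a}^{t_b}w'\rho^2\,dt\ \le\ (\epsilon-2q)\,Z^2 .
\ee
Here we assumed $w'\le-2qw$, and $\epsilon=w(t_a)\rho(t_a)^2/Z^2$ is the share of $Z^2$ per unit $t$ at the lower edge. Thus $e^{pu}Z$ does not increase as long as $\epsilon\le2(q-p)$. A spectrum falling as $m_{\ell\ell}^{-4}$ has $q=3/4$, so $p=1/2$ tolerates $\epsilon$ up to $1/2$. Ref.~\cite{CEM} reports that after the fit almost all of the significance comes from the threshold region, which suggests a small $\epsilon$.

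The published reaches give a direct check. Each pair of $5\sigma$ and $1.96\sigma$ masses fixes an average exponent $2p$. With systematic errors, the NC study~\cite{CEM} quotes
\begin{center}
\begin{tabular}{l|cccc}
 & Higgsino & wino & fermion 5-plet & scalar 7-plet\\ \hline
masses [TeV] & 0.7, 1.3 & 1.0, 1.8 & 2.6, 3.9 & 1.2, 2.1\\
implied $2p$ & 1.51 & 1.59 & 2.31 & 1.67
\end{tabular}
\end{center}
The combined NC and CC study~\cite{ACEM} gives $3.5\sigma$ at $1.1\tev$ and $1.96\sigma$ at $1.7\tev$ for the Higgsino, so that $2p=1.33$. Its wino reaches, $1.3\tev$ and $2.3\tev$, give $2p=1.64$. We adopt $p=3/4$ for the NC channel and the lower value $p=1/2$ for the CC channel. These checks involve isolated masses, and none of them tests a scalar in the CC channel. They support \eq{falloff} for the published analysis but do not prove it, and the numbers below are conditional on it.

The two channels have independent nuisance parameters in~\cite{ACEM}, so their inner products add. If each channel keeps at least a given fraction of its own $Z_H$, the combination keeps that fraction too. Table~\ref{tab:reach} shows \eq{main} for decoupled gauginos and $\mathbf R=0$. We use $\eta=0.26$ in the NC channel, which is the least favourable value.

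\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc|c}
Scalars with arbitrary masses $\ge|\mu|$ & $\sum c^{(2)}$ & $\sum c^{(Y)}$ & CC & NC & $S$\\ \hline
none~\cite{ACEM} & 0 & 0 & 1 & 1 & $3.5$\\
sleptons and heavy Higgs doublet & 1 & $5/2$ & 0.76 & 0.75 & $>2.6$\\
these and third-generation squarks & $7/4$ & $41/12$ & 0.58 & 0.60 & $>2.0$\\
all MSSM scalars & $13/4$ & $21/4$ & 0.22 & 0.32 & $>0.7$
\end{tabular}
\caption{Lower bounds on $S/Z_H$ in each channel, and on the combined significance $S$ for $|\mu|=1.1\tev$ at $100\tev$ with $30\,\mathrm{ab}^{-1}$. Scalars not listed in a row are decoupled. The bounds are rounded down.}
\label{tab:reach}
\end{table}

The second and third rows remain above $1.96$, the value used for 95\% confidence in~\cite{ACEM}. The Cauchy--Schwarz estimate would miss this level in the second row and give no bound at all in the third. The last row shows that even the full scalar content of the MSSM cannot cancel the signal.

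Omitted terms enter \eq{main} additively through their norms. We have only estimated them. A gaugino or squark of mass $M$ above the window acts as a contact interaction. Relative to the Higgsino its effect is of order $(|\mu|/M)^2$, up to logarithms and a factor $\alpha_s/\alpha_2$ for the gluino. This is about a percent for $M\gtrsim20\tev$. We expect corrections of a few percent from top-squark mixing, from Yukawa vertices in the small $b\bar b$ component of the NC rate, and from the variation of $\eta$. The second row of Table~\ref{tab:reach} has room for effects of this size. The third row is at the edge of the 95\% level.

\subsection{MSSM-30 neutralino--nucleon cross sections}
\label{sec:dd}

The heavy-gaugino region of Table~\ref{tab:reach} is also the region that direct detection cannot reach. For real parameters, the tree-level coupling of the Higgsino-like neutralino to the light Higgs boson is given in~\cite{Martin}. With a nucleon scalar form factor of $0.3$, it leads to
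\be
\sigma^{SI}\simeq10^{-47}\,\mathrm{cm}^2\left[(1+n\sin2\beta)\,\frac{m_Z^2}{\mathrm{GeV}}\left(\frac{c_W^2}{M_2-n\mu}+\frac{s_W^2}{M_1-n\mu}\right)\right]^2 ,
\ee
where $n=\pm1$, and $s_W$ and $c_W$ are the sine and cosine of the weak mixing angle. For $|\mu|=1.1\tev$, $|M_1|\ge10\tev$, $|M_2|\ge20\tev$ and $\tan\beta\ge10$ this is below $5\times10^{-48}\,\mathrm{cm}^2$. Such points lie inside the discovery neutrino fog~\cite{OHare,Martin}.

The top-squark masses do not enter this expression. Hidden points therefore occur on both sides of the top-squark contour used in~\cite{ABN}. Near the quoted gaugino masses, mixing also adds a few hundred MeV to the chargino--neutralino mass difference, which weakens the disappearing track search. The third row of Table~\ref{tab:reach} applies to these points whatever the top-squark masses, decay modes and scattering cross section.

\section{Conclusion}
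\label{sec:concl}

Ref.~\cite{ABN} argued from a posterior sample that a $100\tev$ collider would probe most MSSM-30 points hidden from direct detection. We have derived one-loop inequalities that do not depend on a sample, on phases or on the top-squark masses. With statistical errors only, at least 93\% of the Higgsino's NC significance survives any additional self-energy contribution of the MSSM. With general systematic errors, \eq{general} limits the loss in terms of two single-multiplet curves, and \eq{main} gives the optimal constant under the fall-off conditions. This extends the projections of~\cite{CEM,ACEM} from one multiplet to spectra with many light scalars.

The numerical reach in Table~\ref{tab:reach} has a narrower standing than the inequalities. It assumes \eq{falloff} for the published analysis, and it inherits the assumption of smooth systematic errors made there. With uncorrelated errors of a few percent even the isolated Higgsino is out of reach~\cite{DGP}. We have not obtained 95\% coverage with systematic errors when the wino, or all the squarks, lie close to the Higgsino. Nor have we treated spectra in which gauginos and light-flavour sfermions are both light. Checking \eq{falloff} requires only one fermion curve and one scalar curve per channel, in place of a scan over thirty parameters.

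\end{document}
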